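\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Cb}{\mathbf{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\nn}{\mathfrak{n}}

\title{Topological recursion for weighted Hurwitz numbers\\ with transcendental weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Topological recursion is known to compute weighted double Hurwitz numbers when the weight generating function $G$ is a rational function, or a rational function times an exponential. We treat infinite products $G(w)=\prod_i(1+c_iw)$, for which the sum over ramification points becomes a series. The recursion is proved for all complex parameters with $c_i=o(i^{-2})$. This rate is optimal: there are weights with $c_i=O(i^{-2})$ for which the series diverges in every order of summation. For nonnegative parameters, convergence of the product is enough. More generally, the recursion is obtained for totally positive weights, for real entire weights of order at most one with real zeros, and for ratios of $q$-products, which include quantum Hurwitz numbers. For polynomial $G$, an optimal growth condition on the second set of flow parameters is also found.
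\end{abstract}

\tableofcontents

\section{Introduction and main result}

\subsection{Introduction}

Weighted Hurwitz numbers \cite{GH} count branched covers of the sphere with two prescribed ramification profiles. The remaining branch points are summed over, with weights determined by a function $G$. This function is usually presented as an infinite product $\prod_i(1+c_iw)$, a dual product $\prod_j(1-d_jw)^{-1}$, or a limit of these. Simple Hurwitz numbers, monotone Hurwitz numbers and constellations correspond to exponential, rational and polynomial $G$. Quantum Hurwitz numbers \cite{GH,H} correspond to parameters in geometric progression.

Alexandrov, Chapuy, Eynard and Harnad \cite{ACEH} proved that the generating series of these numbers obey the topological recursion (TR) of \cite{EO}. They assumed that $G$ and the series $S(z)=\sum_k ks_kz^k$ of the second set of flow parameters are polynomials, and that the ramification is simple. They left open the question of which non-polynomial weights are allowed.

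The theorem has since been extended several times. Bychkov, Dunin-Barkowski, Kazarian and Shadrin found closed formulae for the correlators \cite{BDKS1}. They deduced TR for rational $S$ and for $G$ a rational function times the exponential of a polynomial \cite{BDKS2}; the $\tau$-function must be deformed when that polynomial is not linear. Internal faces were added in \cite{BCCG}, and simplicity assumptions were relaxed in \cite{BDKS2,BBCKS}. Further deformed families, governed by logarithmic TR, appear in \cite{ABDKS1,ABDKS2}. The undeformed weights $G(w)=e^{w^r}$, $r\ge2$, require an extra contribution from infinity \cite{BKW}.

In all these results $d\log X$ is a rational form on the spectral curve, so there are finitely many ramification points. This excludes every weight with infinitely many zeros or poles, and in particular the quantum weights. Recently Weller \cite{W} proved convergence of TR over infinite ramification loci for two classes of curves: those with $x$ periodic, and those of the form $P(x,e^{\kappa xy})=0$. The curve of a general infinite product belongs to neither class.

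Here we prove TR for infinite products, and determine the rate of decay of the $c_i$ that guarantees it. The argument has four steps.
\begin{itemize}[itemsep=0pt,topsep=2pt,leftmargin=20pt]
\item[1.] Approximation by rational weights shows that, for any meromorphic $G$, the correlators have the poles prescribed by TR. What remains is to show that a contour integral tends to zero.
\item[2.] An integration by parts in the closed formulae bounds this integral in terms of the local geometry of the spectral curve.
\item[3.] For slowly growing entire weights, suitable contours are found among the level curves of $|X|$. The tools are a minimum modulus estimate and the theorems of Koebe and Beurling.
\item[4.] For weights with real zeros and poles, and for $q$-products, the contours are constructed directly.
\end{itemize}
Approximation by algebraic curves, as in step 1, is also used in \cite{BBCKS,BKW,W}. The integration by parts in step 2 is an elementary instance of the relation between symplectic and $x$--$y$ duality found in \cite{ABDKS1}.

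\subsection{Main result}
\label{sec:main}

Throughout, $G$ is meromorphic on $\Cb$ with $G(0)=1$, and $S$ is a nonconstant entire function with $S(0)=0$. We write $M(r,f)=\max_{|z|=r}|f(z)|$. The spectral curve is
\begin{equation}\label{curve}
X(z)=\frac{z}{G(S(z))},\qquad Y(z)=\frac{S(z)}{X(z)},\qquad z\in\Cb .
\end{equation}
We consider four classes of pairs $(G,S)$. In the first three, $S$ is an arbitrary nonconstant polynomial.
\begin{itemize}[itemsep=2pt,leftmargin=28pt]
\item[(A)] $G(w)=\prod_{i\geq1}(1+c_iw)$, with nonzero complex parameters $c_i=o(i^{-2})$. Equivalently, $G$ is a transcendental entire function with $\log M(r,G)=o(\sqrt r)$.
\item[(B)] $G$ is a rational function times a function $G_0$ that has infinitely many zeros or poles, with $G_0(0)=1$, and one of the following holds.
\begin{itemize}[itemsep=0pt,topsep=2pt,leftmargin=30pt]
\item[(B1)] $G_0(w)=e^{\alpha w}\prod_i(1+c_iw)\prod_j(1-d_jw)^{-1}$, where $\alpha,c_i,d_j\geq0$ and $\sum c_i+\sum d_j<\infty$.
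\item[(B2)] $G_0$ or $1/G_0$ is a real entire function of order at most $1$ with only real zeros.
\end{itemize}
\item[(C)] $G$ is not rational, but $G(qw)/G(w)$ is rational for some complex $q$ with $0<|q|<1$.
\item[(D)] $G$ is a nonconstant polynomial, and $S$ is transcendental with $\log M(r,S)=o(\sqrt r)$.
\end{itemize}
The main result is the following. Its full form, which has no simplicity assumption, is Theorem~\ref{thm:TR}.

\begin{theorem}\label{thm:intro}
Let $(G,S)$ belong to one of the classes {\rm(A)--(D)}. For $2g-2+n>0$, the correlators $\omega_{g,n}$ of weighted double Hurwitz numbers extend meromorphically to $\Cb^n$, with poles only at the ramification points of $X$. If these points are simple, the $\omega_{g,n}$ satisfy the Eynard--Orantin recursion on the curve \eqref{curve}. The series of residues converges locally uniformly when summed along an exhaustion of $\Cb$ by bounded domains, constructed from the curve and independent of $(g,n)$.
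\end{theorem}

The growth conditions in (A) and (D) cannot be weakened from $o(\sqrt r)$ to $\varepsilon\sqrt r$.

\begin{theorem}\label{thm:sharp}
For every $\varepsilon>0$ there is an entire function $G_*$, with $G_*(0)=1$ and $\log M(r,G_*)\le\varepsilon\sqrt r$ for large $r$, that has the following property. For both
\[
(G,S)=(G_*(w),\,z)\qquad\text{and}\qquad (G,S)=(1+w,\ G_*(z)-1),
\]
all ramification points are simple, and the series of residues for $\omega_{0,3}(0,0,0)$ diverges along every exhaustion of the ramification set by finite subsets.
\end{theorem}

\begin{remark}
By the theorems of Jensen and Hadamard, $G_*(w)=\prod(1+c_iw)$ with $c_i=O(i^{-2})$, and $\limsup i^2|c_i|$ can be made as small as desired. So the natural extension of \cite{ACEH} to all absolutely convergent products is false. For complex parameters, the condition $\sum|c_i|^p<\infty$ guarantees TR if and only if $p\le\frac12$.
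\end{remark}

\begin{remark}
For nonnegative parameters there is no such obstruction. The products in (B1) are the generating functions of totally positive sequences \cite{AESW}. Those with finitely many nonzero parameters belong to the families of \cite{BDKS2,BCCG}, and Theorem~\ref{thm:intro} covers all the others.
\end{remark}

\begin{remark}
The Hurwitz number with profiles $(\mu,\nu)$ involves only the $s_k$ with $k\le\nu_1$. Polynomial $S$ therefore suffices to reach every double Hurwitz number with a given weight $G$.
\end{remark}

\subsection{Outline}

Section~\ref{sec:local} recalls the correlators and proves the local form of the recursion. Section~\ref{sec:infinity} bounds the remainder in Cauchy's formula, and Section~\ref{sec:contours} constructs contours on which the bound tends to zero. Section~\ref{sec:TR} contains the recursion, the counterexample and some examples. The longer proofs are collected in the Appendix.

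We write $D(z_0,\rho)$ for an open disc. The letters $c,C$ denote positive constants that may change from line to line.

\section{Correlators and the local recursion}
\label{sec:local}

\subsection{The correlators and their closed form}

We use the conventions of \cite{ACEH}, with $\gamma=1$ and with the tildes on connected correlators omitted. Let
\[
\tau=\sum_\lambda s_\lambda(\mathbf t)\,s_\lambda(\beta^{-1}\mathbf s)\prod_{(i,j)\in\lambda}G(\beta(j-i)),
\]
where the Schur functions have power sums $kt_k$ and $\beta^{-1}ks_k$. The series
\[
F_{g,n}(x_1,\dots,x_n)=[\beta^{2g-2+n}]\prod_{i=1}^n\Big(\sum_{k\ge1}\frac{x_i^k}{k}\frac{\partial}{\partial t_k}\Big)\log\tau\,\Big|_{\mathbf t=0}
\]
generates the connected weighted double Hurwitz numbers of genus $g$ whose first profile has $n$ parts.

\begin{definition}
For $2g-2+n>0$ put $\omega_{g,n}=d_1\cdots d_nF_{g,n}(X(z_1),\dots,X(z_n))$. Put also $\omega_{0,2}=dz_1dz_2/(z_1-z_2)^2$.
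\end{definition}

Write $\psi=\log G$ and $\xi=\log X$; only their derivatives will occur. Functions of $w$ are evaluated at $w=S(z)$, so that
\begin{equation}\label{xi}
\xi'(z)=\frac1z-S'(z)\,\psi'(S(z)).
\end{equation}
Let $\varsigma(u)=2\sinh(u/2)/u$ and $\partial=z\,d/dz$. Define the following series in $\beta$:
\begin{align*}
E&=\frac{\exp\big(u\,(\varsigma(\beta u\partial)-1)S(z)\big)}{\beta u\,\varsigma(\beta u)},\qquad
\Lambda=\exp\Big(v\Big(\frac{\varsigma(\beta v\partial_w)}{\varsigma(\beta\partial_w)}-1\Big)\psi(w)\Big),\\
b_{ij}&=\exp\Big(\beta^2u_iu_j\,\varsigma(\beta u_i\partial_i)\,\varsigma(\beta u_j\partial_j)\frac{z_iz_j}{(z_i-z_j)^2}\Big)-1 .
\end{align*}
For a $1$-form $\eta$ that is polynomial in $v$, and a function $f(u,z)$, put
\[
\JJ\eta=\sum_{j\ge0}\Big(d\circ\frac1{d\xi}\Big)^j[v^j]\eta,\qquad
\mathcal Uf=\JJ\Big(\sum_{r\ge0}\big((\partial_w+v\psi')^r\Lambda\big)\,[u^r](Ef)\,\frac{dz}z\Big).
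\]
All sums are finite at each order in $\beta$. The next result holds for arbitrary formal series $G$ and $S$. We have rewritten it in terms of forms.

\begin{theorem}[{\cite{BDKS1}, \cite[\S2.1]{BDKS2}}]\label{thm:closed}
Let $2g-2+n>0$. For $n\ge2$,
\[
\omega_{g,n}=[\beta^{2g-2+n}]\;\mathcal U_1\cdots\mathcal U_n\sum_{\mathcal G}\prod_{\{i,j\}\in\mathcal G}b_{ij},
\]
where $\mathcal G$ runs over the connected simple graphs on $\{1,\dots,n\}$ and $\mathcal U_i$ acts on $(u_i,z_i)$. For $n=1$,
\[
\omega_{g,1}=[\beta^{2g-1}]\,\mathcal U1+[\beta^{2g}]\,\JJ\Big(\frac{\Lambda-1}{v}\,dS\Big).
\]
\end{theorem}

These expressions continue $\omega_{g,n}$ meromorphically to $\Cb^n$. Call a tuple of points \emph{generic} if its entries are distinct and are neither zeros nor poles of $\xi'$. At generic tuples the expressions are holomorphic and depend continuously on $(G,S)$.

\subsection{Ramification points and principal parts}

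Let $\LL\subset\Cb\setminus\{0\}$ be the discrete set of ramification points of $X:\Cb\to\mathbf P^1$. It consists of the zeros of $\xi'$ and the multiple zeros and poles of $X$. For entire $G$ it is the zero set of
\[
\phi(z)=G(S(z))-zS'(z)G'(S(z)).
\]
A point $a\in\LL$ is \emph{simple} if $X$ has local degree two there. We then denote the local involution by $\sigma_a$.

\begin{definition}
For simple $a\in\LL$, the \emph{recursion residue} at $a$ is
\begin{equation}\label{res}
\RR_{g,n}(a)=\frac12\Res_{z=a}\Big(\frac{dz_1}{z_1-z}-\frac{dz_1}{z_1-\sigma_a(z)}\Big)
\frac{\mathcal W_{g,n}(z,\sigma_a(z);z_2,\dots,z_n)}{\big(S(z)-S(\sigma_a(z))\big)\,d\xi(z)},
\end{equation}
where
\[
\mathcal W_{g,n}(z,z';z_2,\dots,z_n)=\omega_{g-1,n+1}(z,z',z_2,\dots,z_n)+
\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=\{z_2,\dots,z_n\}}}\omega_{g_1,1+|I_1|}(z,I_1)\,\omega_{g_2,1+|I_2|}(z',I_2).
\]
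The prime excludes the terms containing $\omega_{0,1}$.
\end{definition}

The known theorem is needed only in general position. For $B=1$ it is the theorem of \cite{ACEH}.

\begin{theorem}[{\cite[\S1.3]{BDKS2}, see also \cite{BCCG}}]\label{thm:rational}
Let $G=A/B$, where $A$, $B$ and $S$ are polynomials of fixed degrees with $\deg A\ge\deg B+2$. For a dense set of their coefficients, all points of $\LL$ are simple and $\omega_{g,n}=\sum_{a\in\LL}\RR_{g,n}(a)$ whenever $2g-2+n>0$.
\end{theorem}

For any $a\in\LL$, the principal part of $\omega_{g,n}$ in its first variable is
\[
P_{g,n}(a)=\Res_{z=a}\frac{dz_1}{z_1-z}\,\omega_{g,n}(z,z_2,\dots,z_n).
\]

\begin{proposition}\label{prop:local}
For any meromorphic $G$ and entire $S$ as above, and $2g-2+n>0$, the form $\omega_{g,n}$ is holomorphic on $(\Cb\setminus\LL)^n$. At every simple point $a\in\LL$ we have $P_{g,n}(a)=\RR_{g,n}(a)$.
\end{proposition}

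The proof is in Appendix~\ref{app:local}. For a closed curve $\Gamma$ avoiding $\LL$, define the \emph{remainder}
\[
\EE_\Gamma=\frac{dz_1}{2\pi i}\oint_\Gamma\frac{\omega_{g,n}(z,z_2,\dots,z_n)}{z-z_1}.
\]
If $\Gamma$ bounds a Jordan domain $\Omega$ containing $z_1$, Cauchy's formula gives
\begin{equation}\label{cauchy}
\omega_{g,n}=\sum_{a\in\LL\cap\Omega}P_{g,n}(a)+\EE_\Gamma .
\end{equation}

\section{The correlators near infinity}
\label{sec:infinity}

Fix $(g,n)$ with $2g-2+n>0$ and a generic tuple $(z_2,\dots,z_n)$. We regard $\omega_{g,n}$ as a form in $z=z_1$.

\begin{lemma}\label{lem:terms}
Apart from the term $[\beta^{2g}]\JJ((\Lambda-1)\,dS/v)$ when $n=1$, the form $\omega_{g,n}$ is a finite sum of terms
\begin{equation}\label{term}
\JJ\Big(\big((\partial_w+v\psi')^r[\beta^k]\Lambda\big)\,\eta\Big),\qquad
\eta=e(z)\prod_{i=1}^m\partial^{k_i}S(z)\;\frac{dz}{z}.
\end{equation}
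Here $e$ is rational, and either $m<r$ and $e=O(1)$ at infinity, or $m=r=0$ and $e=O(1/z)$. These bounds are locally uniform in $(z_2,\dots,z_n)$.
\end{lemma}

\begin{proof}
Each factor $\partial^{k_i}S$ in the expansion of $uE$ comes with at least three powers of $u$. For $n=1$ this gives $3m\le r+1$. The value $r=0$ does not occur, because $uE$ has no term linear in $u$. Hence $m<r$.

For $n\geq2$, apply $\mathcal U_2,\dots,\mathcal U_n$ first. Every graph has an edge at the vertex $1$, so the result is divisible by $u_1$, and its coefficients are rational in $z$ and $O(1/z)$. Hence $3m\le r$ and $e=O(1/z)$.
\end{proof}

For the rest of this section $S$ is a polynomial of degree $L$. The next definition describes the points near which both $\xi$ and $S$ are good coordinates.

\begin{definition}
Let $0<\delta\le1$. A point $z_0$ is \emph{$\delta$-regular} if there is a radius $\rho\le|z_0|/2$ such that $\xi'$ is holomorphic in $D(z_0,\rho)$,
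\[
\frac1{12}\le\Big|\frac{\xi'(z)}{\xi'(z_0)}\Big|\le12\quad\text{in }D(z_0,\rho),\qquad
\rho|\xi'(z_0)|\ge\delta,\qquad \rho|S'(z_0)|\ge\delta .
\]
For a piecewise smooth curve $\Gamma$ put
\[
I(\Gamma)=\int_\Gamma\Big(\Big|\frac{\xi'}{S'}\Big|+\frac1{|z^2\xi'|}\Big)\frac{|dz|}{|z|^2}.
\]
\end{definition}

\begin{proposition}\label{prop:estimate}
For every compact $K\subset(\Cb\setminus\LL)^n$ there is a constant $C$, depending on $K,g,n,G,S$, with the following property. If a closed curve $\Gamma\subset\{|z|\ge C\}$ consists of $\delta$-regular points, then
\[
\Big|\frac{\EE_\Gamma}{dz_1\cdots dz_n}\Big|\le C\delta^{-C}I(\Gamma)\quad\text{on }K .
\]
\end{proposition}

The proof is in Appendix~\ref{app:estimate}. The individual terms \eqref{term} are too large for a direct estimate, and we first move the operator $\partial_w+v\psi'$ from $\Lambda$ onto $\eta$.

\begin{definition}
A sequence of piecewise smooth Jordan curves $\Gamma_k$ surrounding the origin is \emph{admissible} if $\min_{\Gamma_k}|z|\to\infty$, and the points of $\Gamma_k$ are $\delta_k$-regular for numbers $\delta_k$ such that $\delta_k^{-C}I(\Gamma_k)\to0$ for every $C$.
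\end{definition}

Admissibility is a property of the spectral curve alone. By Proposition~\ref{prop:estimate}, $\EE_{\Gamma_k}\to0$ along any admissible sequence, for all $(g,n)$.

\section{Construction of the contours}
\label{sec:contours}

\subsection{Slow growth and level curves}

An entire function with $\log M(r)=o(\sqrt r)$ is large on some large circles. We need a version of this classical fact that compares the minimum modulus with the number of zeros. The method of proof is the usual one for theorems of Wiman type \cite[Chapter 6]{Hay}.

\begin{lemma}\label{lem:minmod}
Let $f$ be a transcendental entire function with $f(0)=1$ and $\log M(r,f)=o(\sqrt r)$. Let $\nn(r)$ be the number of its zeros in $|z|\le r$. There are radii $R_k\to\infty$ such that the numbers $\Theta_k=\log\min_{|z|=R_k}|f(z)|$ satisfy
\[
\Theta_k/\log R_k\to+\infty,\qquad \nn(R_k)\le\Theta_k^{1+o(1)} .
\]
\end{lemma}

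This comparison leaves gaps between the moduli of the branch points. We place the contours in those gaps.

\begin{lemma}\label{lem:level}
Assume {\rm(A)} or {\rm(D)}, and put $L=\deg S$ or $L=1$ respectively. There are sequences $\Theta\to\infty$ and $\delta=\Theta^{-o(1)}\le1$, and smooth Jordan curves $\Gamma$ surrounding the origin, all indexed by $k$, such that the following hold for $z_0\in\Gamma$.
\begin{itemize}[itemsep=1pt,leftmargin=28pt]
\item[\rm(i)] $|X(z_0)|\le e^{-\Theta/4}$ and $c\,\Theta^{2/L}\le|z_0|\le e^{o(\Theta)}$.
\item[\rm(ii)] The radius $\rho=\delta/(4|\xi'(z_0)|)$ is at most $|z_0|/2$. In $D(z_0,\rho)$ a branch of $\xi$ is holomorphic, with $|\xi-\xi(z_0)|<1$ and $\frac1{12}\le|\xi'/\xi'(z_0)|\le12$.
\item[\rm(iii)] $|\xi'(z_0)|\le C|z_0|^{L-1}$.
\item[\rm(iv)] $\displaystyle\int_\Gamma|d\xi|\le\Theta^{1+o(1)}$ and $\displaystyle\int_\Gamma\frac{|dz|}{|z^4\xi'|}\le\Theta^{-4/L+o(1)}$.
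\end{itemize}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:contours}.

\begin{proposition}\label{prop:A}
In case {\rm(A)} the curves of Lemma~\ref{lem:level} are admissible.
\end{proposition}

\begin{proof}
For large $z$, $|S'(z)|$ is comparable to $|z|^{L-1}$. By (ii) and (iii), every point of $\Gamma$ is $c\delta$-regular. By (i) and (iv),
\[
I(\Gamma)\le\Theta^{1+o(1)-2(L+1)/L}+\Theta^{-4/L+o(1)} .
\]
This is bounded by a fixed negative power of $\Theta$, whereas $\delta=\Theta^{-o(1)}$.
\end{proof}

\begin{proposition}\label{prop:D}
In case {\rm(D)}, $\EE_\Gamma\to0$ locally uniformly on $(\Cb\setminus\LL)^n$ along the curves of Lemma~\ref{lem:level}, whenever $2g-2+n>0$.
\end{proposition}

In this case $|S|$ is exponentially large on $\Gamma$, and the terms \eqref{term} can be bounded directly; see Appendix~\ref{app:contours}.

\subsection{Real zeros and poles, and $q$-products}

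\begin{proposition}\label{prop:BC}
In cases {\rm(B)} and {\rm(C)} there is an admissible sequence of curves.
\end{proposition}

In case (B), either $\xi'/S'$ or $S\xi'/S'$ is close, up to sign, to a function of $w$ that preserves the upper half-plane. The contours are preimages of rectangles. In case (C) they are preimages of circles. The details are in Appendix~\ref{app:contours}.

\section{Topological recursion}
\label{sec:TR}

\subsection{The recursion for the $\omega_{g,n}$}

\begin{theorem}\label{thm:TR}
Let $(G,S)$ belong to one of the classes {\rm(A)--(D)}. There is an increasing sequence of bounded Jordan domains $\Omega_k$ exhausting $\Cb$ such that, whenever $2g-2+n>0$,
\begin{equation}\label{projection}
\omega_{g,n}=\lim_{k\to\infty}\sum_{a\in\LL\cap\Omega_k}P_{g,n}(a)
\end{equation}
locally uniformly on $(\Cb\setminus\LL)^n$. At each simple point, $P_{g,n}(a)$ is the recursion residue \eqref{res}. In particular, if all ramification points are simple, then
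\[
\omega_{g,n}=\lim_{k\to\infty}\sum_{a\in\LL\cap\Omega_k}\RR_{g,n}(a).
\]
The same conclusions hold for any meromorphic $G$ and polynomial $S$, along any admissible sequence of curves.
\end{theorem}

\begin{proof}
Take the curves given by Propositions~\ref{prop:A}, \ref{prop:D} and \ref{prop:BC}. They surround the origin and tend to infinity, so their interiors are nested after passing to a subsequence. The remainder in \eqref{cauchy} tends to zero by Proposition~\ref{prop:estimate} or Proposition~\ref{prop:D}. This proves \eqref{projection}. The statement about simple points is Proposition~\ref{prop:local}.
\end{proof}

This also proves Theorem~\ref{thm:intro}. Note that all admissible sequences give the same sum.

\begin{remark}
At a point that is not simple, the proof of Proposition~\ref{prop:local} expresses $P_{g,n}(a)$ as a limit of sums of simple residues on nearby curves. The relation of such limits to the Bouchard--Eynard recursion \cite{BE} is studied in \cite{BBCKS}.
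\end{remark}

\subsection{Optimality of the growth condition}
\label{sec:sharp}

We construct the weight of Theorem~\ref{thm:sharp} by prescribing its ramification points. For $k\in\mathbf Z$ let $\zeta_k=2\pi k+i$ and $a_k=\zeta_k^2$. The $a_k$ are the zeros of $\cosh1-\cos\sqrt z$. They are distinct, have positive real part for $k\neq0$, and satisfy $a_{-k}=\overline{a_k}$. Put
\begin{equation}\label{phi}
\phi(z)=(1+bz)\prod_{|k|\ge3}\Big(1-\frac z{a_k}\Big),\qquad b=\sum_{|k|\ge3}\frac1{a_k}>0 .
\end{equation}
Then $\phi(0)=1$ and $\phi'(0)=0$, so $\phi'(z)/z$ is entire. It is integrable along the positive axis, as we shall see. Define $G_*$ by
\begin{equation}\label{Gstar}
G_*''(z)=-\frac{\phi'(z)}z,\qquad G_*(0)=1,\qquad \lim_{z\to+\infty}G_*'(z)=1 .
\end{equation}
In Appendix~\ref{app:sharp} we show that the real parts of the residues $\RR_{0,3}(a_k)$, evaluated at the origin, tend to a single nonzero constant as $k\to\pm\infty$. No grouping or rearrangement can then make the series converge.

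\subsection{Examples and further comments}

\begin{example}[Positive weights]
Let $G=G_0$ be as in (B1), with distinct nonzero $c_i$ and distinct nonzero $d_j$, and let $S(z)=z^L$. The ramification points are the solutions of $w\psi'(w)=1/L$ with $w=z^L$. The function $w\psi'(w)$ preserves the upper and lower half-planes and has positive derivative on the real axis. So the roots $w$ are real and simple. TR therefore holds for the single and orbifold Hurwitz numbers of all these weights, with no further assumption.
\end{example}

\begin{example}[Quantum Hurwitz numbers]\label{ex:quantum}
The weights $\prod_{i\ge0}(1+q^iw)$ and $\prod_{i\ge0}(1-q^iw)^{-1}$ of \cite{GH} belong to (C) for every complex $q$ with $0<|q|<1$. For these two weights and any polynomial $S$, all but finitely many ramification points are simple. Moreover, the series \eqref{projection} converges absolutely, at a geometric rate; see Appendix~\ref{app:sharp}. Class (C) also contains the Macdonald weights $\prod_{i\ge0}(1-tq^iw)/(1-q^iw)$ of \cite{H} and their finite products, whenever these are not rational.
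\end{example}

\begin{example}[Reality is needed in (B2)]
Take $G(w)=w/(e^w-1)$ and $S(z)=z$. Then $X=e^z-1$ and $\LL$ is empty. By \cite[\S10.2]{ACEH}, $F_{0,3}$ is given, up to sign and terms killed by $d_1d_2d_3$, by the second divided difference of $z^2G'/\phi=1-z-e^{-z}$. Hence $\omega_{0,3}\ne0$, and the sum over $\LL$ does not give $\omega_{0,3}$. The rotated weight $G(iw)=e^{-iw/2}\,(w/2)/\sin(w/2)$ has order one, no zeros, and only real poles. It violates (B2) only through its exponential factor.
\end{example}

Two limitations should be stated. Theorems~\ref{thm:intro} and \ref{thm:sharp} give the optimal growth condition, but not a criterion for an individual weight: beyond the threshold TR holds for some weights and fails for others. We also do not treat the case where $G$ and $S$ are both transcendental.

\appendix
\section{Appendix: proofs}

\subsection{Section~\ref{sec:local}}
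\label{app:local}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Write $G=A/B$, where $A$ and $B$ are entire, have no common zero, and equal $1$ at the origin. Choose polynomials $A_N\to A$, $B_N\to B$ and $S_N\to S$, converging locally uniformly and with the same values at the origin, to which Theorem~\ref{thm:rational} applies. Then $X_N\to X$ locally uniformly as maps to $\mathbf P^1$. By Hurwitz's theorem, a compact set disjoint from $\LL$ is disjoint from $\LL_N$ for large $N$. A simple point $a\in\LL$ attracts exactly one point $a_N\in\LL_N$, and $\sigma_{a_N}\to\sigma_a$ near $a$.

By Theorem~\ref{thm:closed}, $\omega^N_{g,n}\to\omega_{g,n}$ locally uniformly on the set of generic tuples. Every point of $(\Cb\setminus\LL)^n$ is the centre of a closed polydisc in $(\Cb\setminus\LL)^n$ whose distinguished boundary is generic: take small, distinct radii. For large $N$, $\omega_{g,n}^N$ is holomorphic on this polydisc by Theorem~\ref{thm:rational}. By the maximum principle the convergence is uniform there. Hence $\omega_{g,n}$ is holomorphic on $(\Cb\setminus\LL)^n$, and the convergence is locally uniform on that set.

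Now let $a$ be simple. Each residue $\RR^N_{g,n}(a')$, $a'\in\LL_N$, is rational in $z_1$, has a pole only at $a'$, and vanishes at infinity. Theorem~\ref{thm:rational} therefore gives $P^N_{g,n}(a_N)=\RR^N_{g,n}(a_N)$. We write both sides as integrals over a fixed small circle about $a$ and let $N\to\infty$.

It remains to check that the integrand of \eqref{res} has no pole other than $a_N$ inside this circle. Suppose first that $X(a)\ne0$, so that $G$ is holomorphic at $S(a)$. Subtract the identities $z=XG(S(z))$ at $z$ and at $\sigma(z)$, where $\sigma$ is the involution. This gives
\[
\frac1{(S(z)-S(\sigma z))\,d\xi}=-\frac{G[S(z),S(\sigma z)]}{(z-\sigma z)\,d(1/X)},
\]
where $G[\cdot,\cdot]$ is the divided difference. The identity holds for the limit curve and for the approximants. In a fixed neighbourhood of $a$, its right side has a pole only at the ramification point. If $X(a)=0$, use $1/z=X^{-1}G(S(z))^{-1}$ in the same way.
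\end{proof}

\subsection{Section~\ref{sec:infinity}}
\label{app:estimate}

\begin{proof}[Proof of Proposition~\ref{prop:estimate}]
The remainder is holomorphic in $z_2,\dots,z_n$ away from $\LL$. By the polydisc argument of Appendix~\ref{app:local}, we may assume that $(z_2,\dots,z_n)$ ranges over a compact set of generic tuples.

\emph{Step 1: integration by parts.} For a function $f$ polynomial in $v$, the definition of $\JJ$ gives $\JJ(df-vf\,d\xi)=0$. Take $f=\Phi\,\eta/dS$, where $\Phi$ is a function of $(v,w)$, and use \eqref{xi}. This yields
\[
\JJ\big(((\partial_w+v\psi')\Phi)\,\eta\big)=\JJ(\Phi\,\mathcal D\eta),\qquad
\mathcal D\eta=-\Big(d-v\frac{dz}z\Big)\frac{\eta}{dS}.
\]
So the term \eqref{term} equals $\JJ\big([\beta^k]\Lambda\cdot\mathcal D^r\eta\big)$. The operator $\mathcal D$ sends a rational form of size $O(z^p)\,dz/z$ at infinity to one of size $O(z^{p-L})\,dz/z$. By Lemma~\ref{lem:terms}, the coefficients of $\mathcal D^r\eta$ in $v$ are rational forms of size $O(z^{-2})\,dz$.

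\emph{Step 2: a primitive.} Let $\Pi_m$ denote any product of $m$ factors $\psi^{(k)}$ with $k\ge2$. The monomials of $\Lambda$ have the form $v^j\Pi_m$ with $j\ge m$. Moreover
\[
[v^0]\Lambda=1,\qquad [v^1]\Lambda=\big(\varsigma(\beta\partial_w)^{-1}-1\big)\psi .
\]
Separating the summand $j=0$ in $\JJ$ gives
\[
\omega_{g,n}=T_0+dF .
\]
Here $T_0$ is a rational form of size $O(z^{-2})\,dz$. The function $F$ is meromorphic, and is a finite linear combination of
\begin{itemize}[itemsep=1pt,leftmargin=28pt]
\item[(a)] $\partial_\xi^{\,j-1}(\Pi_m\,T/d\xi)$, with $j\ge1$, $0\le m\le j$, and $T=O(z^{-2})\,dz$ rational;
\item[(b)] $\partial_\xi^{\,j-1}(\Pi_m\,dS/d\xi)$, with $j\ge1$ and $1\le m\le j+1$;
\item[(c)] $\psi^{(2g-1)}$.
\end{itemize}
The last two types occur only for $n=1$.

\emph{Step 3: pointwise bounds.} Let $z_0$ be a large $\delta$-regular point, and put
\[
\Delta=\rho|\xi'(z_0)|\ge\delta,\qquad \ell=\rho|S'(z_0)|\ge\delta .
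\]
Write $x\preceq y$ for $x\le C\delta^{-C}y$. In $D(z_0,\rho)$ the quantities $|z|$, $|S'|$ and $|\xi'|$ are comparable to their values at the centre. We apply Cauchy's inequality on a finite sequence of shrinking discs. Each application of $\partial_w$ costs a factor $C/\ell$, and each application of $\partial_\xi$ costs a factor $C/\Delta$.

By \eqref{xi}, $|\psi'|\le C(1+\Delta)/\ell\preceq\Delta/\ell$. It follows that
\[
|\psi^{(k)}|\preceq\Delta/\ell\quad(k\ge1),\qquad |\Pi_m|\preceq\Delta^m/\ell^2\quad(m\ge1).
\]
A term (a) with $m=0$ is $\preceq|z_0^2\xi'(z_0)|^{-1}$. A term (a) with $m\ge1$ is
\[
\preceq\Delta^{1-j}\cdot\frac{\Delta^m}{\ell^2}\cdot\frac{\rho}{|z_0|^2\Delta}\preceq\frac1{\ell^2}\preceq\frac\Delta\ell .
\]
A term (b) is $\preceq\Delta^{m-j}/\ell\preceq\Delta/\ell$, and the term (c) is also $\preceq\Delta/\ell$. Thus, at every point of $\Gamma$,
\[
|F|\preceq\Big|\frac{\xi'}{S'}\Big|+\frac1{|z^2\xi'|}.
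\]

\emph{Step 4: the integral.} The form $T_0/(z-z_1)$ is holomorphic for $|z|\ge C$, including at infinity, so its integral over $\Gamma$ vanishes. The rest of the remainder is $\frac{dz_1}{2\pi i}\oint_\Gamma F\,dz/(z-z_1)^2$, which is $\preceq I(\Gamma)$.
\end{proof}

\subsection{Section~\ref{sec:contours}}
\label{app:contours}

\begin{proof}[Proof of Lemma~\ref{lem:minmod}]
By Hadamard's theorem, $f$ is a product of genus zero over infinitely many zeros. Let their moduli be $r_1\le r_2\le\cdots$. By Jensen's formula, $\nn(r)=o(\sqrt r)$. Fix an integer $p\ge1$ and $0<\theta<1$. We show that there are arbitrarily large $R$ with
\begin{equation}\label{mm}
\log\min_{|z|=R}|f|\ge p\log R+\nn(R)^\theta .
\end{equation}
The lemma follows on letting $p\to\infty$ and $\theta\to1$.

Let $f_*(z)=\prod_{i>p+1}(1+z/r_i)$. Then $\log M(r,f_*)=o(\sqrt r)$, and $\min_{|z|=t}|f|\ge t^p|f_*(-t)|$ for large $t$. If \eqref{mm} failed for all large $R$, we would have
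\[
\log|f_*(-t)|\le\nn(t)^\theta+C\quad\text{for all }t>0 .
\]
The function $\log|f_*(\zeta^2)|$ is subharmonic and at most $o(|\zeta|)$. By the Phragm\'en--Lindel\"of principle, it is bounded in the right half-plane by the Poisson integral of any integrable majorant of its boundary values. At $\zeta=\sqrt r$ this gives
\begin{equation}\label{poisson}
(\nn(r)-p-1)\log2\le\log f_*(r)\le\frac1\pi\int_0^\infty\frac{\nn(rt)^\theta+C}{\sqrt t\,(1+t)}\,dt .
\end{equation}
The function $\nn(t)/\sqrt t$ is upper semicontinuous, is eventually positive, and tends to zero. So there are arbitrarily large $r$ at which it attains its maximum over $[r,\infty)$. For such $r$ we have $\nn(rt)\le\nn(r)\max(1,\sqrt t)$ for all $t>0$. Since $\theta<1$, \eqref{poisson} gives $\nn(r)\le C(\nn(r)^\theta+1)$. This contradicts $\nn(r)\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
Put $H=1/X=G(S(z))/z$. Its only pole is a simple one at the origin, and
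\begin{equation}\label{Hgrowth}
\log|H(z)|\le C|z|^{L/2}\quad\text{for }|z|\ge1 .
\end{equation}
In case (A), apply Lemma~\ref{lem:minmod} to $G$ and let $U=\{|S|<R_k\}$. In case (D), apply it to $G\circ S$ and let $U=\{|z|<R_k\}$. Write $\Theta=\Theta_k$, with $k$ large. In both cases $U$ contains the closed unit disc, $|z|\le e^{o(\Theta)}$ in $U$, and $|H|>e^{3\Theta/4}$ on $\partial U$. The number $N$ of zeros of $H$ in $U$ is at most $\Theta^{1+o(1)}$.

\emph{A ring without ramification.} On the unit circle, $|H|<e^{\Theta/4}$. Let $V\subset U$ be the component of $\{|H|<e^{3\Theta/4}\}$ that contains this circle. By the maximum principle, every bounded component of $\Cb\setminus V$ contains the origin. Hence $V$ is doubly connected. The map $H$ from $V$ to the disc of radius $e^{3\Theta/4}$ is proper, of degree at most $N$. By the Riemann--Hurwitz formula it has at most $N$ critical points.

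Put $\delta=\min\big(1,\Theta/(12(N+1))\big)$, so that $\delta=\Theta^{-o(1)}$. There is an interval $(t_0-3\delta,t_0+3\delta)\subset(\Theta/4,3\Theta/4)$ containing no value of $\log|H|$ at a critical point in $V$. Consequently $H|_V$ is an unramified covering over the annulus
\[
\mathcal A=\{h:\ |\log|h|-t_0|<3\delta\}.
\]
Consider the component of $\{|H|<e^{t_0}\}$ containing the unit circle. Its outer boundary is a smooth Jordan curve in $V$ that surrounds the unit circle. Let $V_*$ be the component of $H^{-1}(\mathcal A)$ containing this curve. It is a covering of $\mathcal A$ of degree at most $N$, and it does not meet the unit circle. Its level sets $\Gamma_t=\{z\in V_*:\log|H|=t\}$ are therefore Jordan curves surrounding the unit circle. By \eqref{Hgrowth}, property (i) holds throughout $V_*$. We shall take $\Gamma=\Gamma_t$ with $|t-t_0|<\delta$.

\emph{Proof of} (ii). Let $z_0\in\Gamma_t$. Since $H=e^{-\xi}$ is a covering and $2\delta<\pi$, the inverse function $z(\xi)$ is defined and univalent in $D(\xi(z_0),2\delta)$. It omits the value $0$. By Koebe's quarter theorem its image contains $D(z_0,2\rho)$, so $2\rho\le|z_0|$. For the same reason, the image of $D(\xi(z_0),\delta)$ contains $D(z_0,\rho)$. Koebe's distortion theorem on this smaller disc gives the bounds on $\xi'$.

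\emph{Proof of} (iii). We use Beurling's estimate \cite[\S4.5]{Ran} in the following form. Suppose that $u\le M_0$ is subharmonic in $D(z_0,r)$, where $M_0>0$, and that $u\le0$ at some point of each circle $|z-z_0|=r'<r$. Then
\[
u(z)\le\frac4\pi M_0\sqrt{|z-z_0|/r}.
\]
Take $u=\log|H|-t$ and $r=|z_0|/2$. The curve $\Gamma_t$ passes through $z_0$ and surrounds the origin, so it meets each of these circles. By \eqref{Hgrowth} we may take $M_0=C|z_0|^{L/2}$. Hence $|H|\le Ce^t$ in $D(z_0,|z_0|^{1-L})$. Cauchy's inequality gives $|\xi'(z_0)|=|H'(z_0)|e^{-t}\le C|z_0|^{L-1}$.

\emph{Proof of} (iv). On a level curve $|d\xi|=|d\arg H|$, so the first integral is at most $2\pi N$. By the coarea formula and (i),
\[
\int_{t_0-\delta}^{t_0+\delta}dt\int_{\Gamma_t}\frac{|dz|}{|z^4\xi'|}\le\iint_{V_*}\frac{d\,\mathrm{Area}}{|z|^4}\le C\Theta^{-4/L}.
\]
We choose $t$ for which the inner integral is at most its average.
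\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:D}]
As before we may take $(z_2,\dots,z_n)$ in a compact set of generic tuples. Let $z_0\in\Gamma$. By Lemma~\ref{lem:level}, the quantities $\rho^{\pm1}$, $|z|^{\pm1}$ and $|\xi'|^{\pm1}$ are at most $e^{o(\Theta)}$ in $D(z_0,\rho)$. Each application of $\partial$ or $\partial_\xi$ therefore costs a factor $e^{o(\Theta)}$. By (iv), the length of $\Gamma$ is also at most $e^{o(\Theta)}$.

In this disc, $|G(S(z))|=|z/X(z)|$ is comparable to its value at $z_0$, which is at least $e^{\Theta/4}$. Since $G$ is a polynomial, $|S|$ is comparable to $W=|S(z_0)|\ge e^{c\Theta}$, and $\psi^{(k)}=O(W^{-k})$. Thus the coefficients of $(\partial_w+v\psi')^r\Lambda$ are $O(W^{-r})$, and those of $\Lambda-1$ are $O(W^{-2})$. The form $\eta$ in \eqref{term} has size at most $e^{o(\Theta)}W^m$.

It follows that every term in Lemma~\ref{lem:terms}, including the extra one for $n=1$, has size at most $e^{o(\Theta)}/W$, except for the terms with $k=m=r=0$. These are rational forms holomorphic at infinity, and they contribute nothing to $\EE_\Gamma$. So the remainder is at most $e^{-c\Theta+o(\Theta)}$.
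\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:BC} in case {\rm(B)}]
Put $\xi_w=\xi'/S'$. As $z\to\infty$, with $w=S(z)$, equation \eqref{xi} gives
\[
\xi_w=\frac\kappa w-\frac{G_0'(w)}{G_0(w)}+O\big(|zw|^{-1}\big).
\]
Here $\kappa=1/L-m$, and $m\in\mathbf Z$ is the order of growth at infinity of the rational factor of $G$. In both subcases
\begin{equation}\label{logder}
\frac{G_0'}{G_0}=\mathrm{const}+\sum_a\pm\Big(\frac1{w-a}+\frac1a\Big),
\end{equation}
where the constant is real and the sum runs over the zeros and poles with multiplicity. At most $r^{1+o(1)}$ of these have modulus at most $r$.

We claim that there are $\nu\in\{0,1\}$ and a real meromorphic function $h$ such that
\begin{equation}\label{herglotz}
\pm w^\nu\xi_w=h(w)+O\big(|w|^{\nu-1}|z|^{-1}\big),
\end{equation}
\[
h'(w)=\alpha_0+\sum_{a\in\mathcal P}\frac{\mu_a}{(w-a)^2},\qquad
\Im h(w)=J(w)\Im w,\qquad J(w)=\alpha_0+\sum_{a\in\mathcal P}\frac{\mu_a}{|w-a|^2}.
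\]
Here $\alpha_0\ge0$, the set $\mathcal P$ is real and unbounded, $\mu_a>0$, and $\mu_a\ge|a|^\nu$ for $a\ne0$.

In case (B1), take $\nu=1$ and $h=wG_0'/G_0-\kappa$. In case (B2), let $G_0^{\epsilon}$ be entire, where $\epsilon=\pm1$. Moving one linear factor of $G_0^\epsilon$ into the rational part of $G$ lowers $\epsilon\kappa$ by one, so we may assume $\epsilon\kappa<0$. Then take $\nu=0$ and $h=\epsilon(\kappa/w-G_0'/G_0)$. This proves the claim.

Let $d(w)$ be the distance from $w$ to $\mathcal P\cup\{0\}$. For $|w'-w|\le d(w)/2$,
\begin{equation}\label{harnack}
\tfrac49J(w)\le J(w')\le4J(w),\qquad |h'(w')|\le4J(w).
\end{equation}
Let $R=|a_*|$, for a large $a_*\in\mathcal P$. We have
\begin{equation}\label{Jlower}
J(w)\ge cR^\nu/d(w)^2\quad\text{for }R/2\le|w|\le4R .
\end{equation}
To see this, keep only the term of $a_*$ if $d(w)\ge R/4$, and only the term of the nearest pole otherwise.

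\emph{The contour.} By the bound on the number of poles, there is $t\in[R,2R]$ with $d(t)\ge R^{-o(1)}$. On the real interval $|t'-t|\le d(t)/2$ we have $h'=J\ge\frac49J(t)$. So $|h|\ge\frac29d(t)J(t)$ at one of its two endpoints. Call this endpoint $t_+$. It satisfies
\[
R/2\le t_+\le3R,\qquad d(t_+)\ge R^{-o(1)},\qquad |h(t_+)|\ge c\,d(t_+)J(t_+).
\]
Choose $t_-<0$ in the same way. Let $\gamma$ be the rectangle with vertical sides through $t_\pm$ and horizontal sides at $\Im w=\pm R$. On $\gamma$ we have $d(w)\ge R^{-o(1)}$ and
\begin{equation}\label{hlower}
|h(w)|\ge c\,d(w)J(w)\ge cR^\nu/d(w).
\end{equation}
Within a small multiple of $d(t_\pm)$ from $t_\pm$, the first inequality follows from \eqref{harnack}. Elsewhere on $\gamma$ it follows from $|\Im w|\ge c\,d(w)$ and the formula for $\Im h$. The second inequality is \eqref{Jlower}.

For large $R$, the preimage $\Gamma=S^{-1}(\gamma)$ is a Jordan curve around the origin that covers $\gamma$ exactly $L$ times. Since $d(w)\le4R$, \eqref{hlower} shows that the error in \eqref{herglotz} is $o(|h|)$. By \eqref{harnack} and \eqref{hlower}, $h$ changes by a small relative amount in a disc of radius $c'd(w)$ about $w\in\gamma$, if $c'$ is small. Hence the points of $\Gamma$ are $\delta$-regular, with $\rho$ a small multiple of $d(w)/|S'|$ and $\delta=R^{-o(1)}$.

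Finally, \eqref{hlower} gives $|z\xi'|\ge c|w\xi_w|\ge c$ on $\Gamma$. Therefore
\[
I(\Gamma)\le CR^{-1-1/L}\int_\gamma(|\xi_w|+1)\,|dw| .
\]
In \eqref{logder}, a point with $|a|\le8R$ contributes $O(\log R+R/|a|)$ to the last integral. A point with $|a|>8R$ contributes $O(R^2/a^2)$. The total is at most $R^{1+o(1)}$. Thus $I(\Gamma)\le R^{-1/L+o(1)}$, and the curves are admissible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:BC} in case {\rm(C)}]
Put $h(w)=w\psi'(w)$. The hypothesis gives $h(qw)=h(w)+m+O(1/w)$ at infinity, for some integer $m$. Hence
\[
h(q^{-k}w)=h_\infty(w)-km+o(1)\qquad(k\to\infty),
\]
locally uniformly for $w\ne0$, where $h_\infty$ is meromorphic and the error is holomorphic.

The function $G$ is a finite product of factors $\prod_{i\ge0}(1+cq^iw)^{\pm1}$. Since it is not rational, it has infinitely many zeros or poles. So $h_\infty$ has poles, and is not constant. Choose a circle $\gamma$ centred at $0$ that contains no pole of $h_\infty$ and no zero of $1-Lh_\infty$.

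By \eqref{xi},
\begin{equation}\label{Qq}
z\xi'(z)=1-\big(L+O(1/z)\big)\,h(S(z)).
\end{equation}
So for large $k$, $|z\xi'|$ is comparable to $1+k|m|$ whenever $q^kS(z)$ lies in a fixed thin annulus about $\gamma$. The points of $\Gamma_k=S^{-1}(q^{-k}\gamma)$ are therefore $\delta$-regular for a fixed $\delta$, with $\rho$ a small multiple of $|z|$. Moreover $I(\Gamma_k)=O(|q|^{k/L})$.
\end{proof}

\subsection{Section~\ref{sec:TR}}
\label{app:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\phi$ be given by \eqref{phi}. Its zeros are simple. By Hadamard's theorem,
\[
\phi(z)=r(z)\,(\cosh1-\cos\sqrt z),\qquad r(z)=\kappa z^{-4}\big(1+O(1/z)\big),
\]
where $r$ is rational and $\kappa$ is real and nonzero. In the region $|\Im\sqrt z|\le1$ this gives $\phi'(z)=O(|z|^{-9/2})$ at infinity. So \eqref{Gstar} defines an entire function, and
\[
G_*-zG_*'=\phi,\qquad \log M(r,G_*)\le2\sqrt r\ \text{ for large }r,\qquad G_*'(a_k)=1+O(|k|^{-9}).
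\]
The last estimate follows by integrating $G_*''$ from $a_k$ to infinity within the region. For both pairs $(G,S)$ in the theorem we have $G(S(z))=G_*(z)$. Hence $\LL$ is the zero set of $\phi$, and all its points are simple.

At a simple zero $a$ of $\xi'$, the residue \eqref{res} for $(g,n)=(0,3)$ comes from a simple pole. It equals
\[
\RR_{0,3}(a)=-\frac{dz_1dz_2dz_3}{\xi''(a)S'(a)\prod_{i=1}^3(z_i-a)^2}.
\]
We have $\xi'=\phi/(zG_*)$ and $G_*(a)=aS'(a)G'(S(a))$. So the coefficient of $dz_1dz_2dz_3$ at the origin is
\[
T(a)=-\frac{G'(S(a))}{a^4\phi'(a)} .
\]
This applies to $a=a_k$ for large $|k|$, since then $G_*(a_k)=a_kG_*'(a_k)\neq0$. For both pairs, $G'(S(a_k))=1+O(|k|^{-9})$. Also
\[
a_k^4\phi'(a_k)=a_k^4\,r(a_k)\,\frac{\sin\zeta_k}{2\zeta_k}=\frac{i\kappa\sinh1}{2\zeta_k}\big(1+O(k^{-2})\big).
\]
Since $\zeta_k/i=1-2\pi ik$, we obtain
\[
\operatorname{Re}T(a_k)=-\frac2{\kappa\sinh1}+O(1/|k|)\qquad(k\to\pm\infty).
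\]
All but finitely many terms thus have real parts of one sign, bounded away from zero. The partial sums diverge along every exhaustion.

Finally, replace $G_*(z)$ by $G_*(\varepsilon^2z/4)$. This gives the stated growth, and multiplies all the terms $T(a)$ by the same positive constant.
\end{proof}

\begin{proof}[Proof of the assertions in Example~\ref{ex:quantum}]
We use the notation of case (C). For the two weights $m=\pm1$, and $h_\infty$ has one simple pole in each fundamental annulus for multiplication by $q$. Fix such an annulus with its pole in the interior, and a small disc $D$ about that pole. When $q^kS(z)$ lies in the annulus but outside $D$, \eqref{Qq} gives $z\xi'=Lmk(1+o(1))$. There are no ramification points there for large $k$.

Each of the $L$ components of $S^{-1}(q^{-k}D)$ contains one simple pole of $\xi'$. By the argument principle it contains exactly one zero $a$ of $\xi'$, which is simple. The boundary $\Gamma$ of this component consists of $\delta$-regular points for a fixed $\delta$, and $I(\Gamma)=O(|q|^{k/L})$. Since $P_{g,n}(a)=-\EE_\Gamma$, Proposition~\ref{prop:estimate} gives $P_{g,n}(a)=O(|q|^{k/L})$, locally uniformly.
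\end{proof}

\end{document}
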